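\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb, amsthm, mathtools, geometry, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\sea}{\searrow}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\intom}{\int_\Omega}
\newcommand{\Acrit}{A_{\mathrm{crit}}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\tu}{\tilde u}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
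\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{Initial motion of the free boundary in degenerate Keller--Segel systems:\\ general domains and critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study bounded weak solutions of
\[
  \partial_t u=\nabla\cdot(u^{m-1}\nabla u-u\nabla v),\qquad 0=\Delta v-\mu+u,\qquad \mu=\frac1{|\Omega|}\intom u,
\]
with $m>1$ in smooth bounded domains $\Omega\subset\R^n$, $n\ge1$.
For radial solutions, Fuest and Heihoff found a constant $\Acrit$ such that the outermost boundary of the support initially retreats or advances according to whether $u_0\approx A\operatorname{dist}^{1/(m-1)}$ with $A<\Acrit$ or $A>\Acrit$.
\\[2pt]
We remove the symmetry assumption and find the exact speed: At every $C^1$ boundary point $x_0$ of the support, with outer normal $\nu$, the interface starts with velocity
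\[
  \frac{A^{m-1}}{m-1}+\nabla v(x_0,0)\cdot\nu .
\]
When this quantity vanishes and $A>0$, we compute the initial acceleration, still without symmetry.
In the radial case, we show that the threshold is an explicit stationary profile $U$.
A one-sided deviation of the initial mass from that of $U$ sets the interface in motion at once, even if it occurs away from the interface.
For deviations of power size, the displacement is given to leading order by the Laplace transform of $u_0-U$.
In particular, there are critical data whose interface crosses its initial position infinitely often.
\end{abstract}

\section{Introduction}
This paper is concerned with the short-time behaviour of the support of solutions to the parabolic--elliptic Keller--Segel system
\begin{equation}\label{prob}
  \begin{cases}
    \partial_t u=\nabla\cdot(u^{m-1}\nabla u-u\nabla v) & \text{in }\Omega\times(0,T_0),\\
    0=\Delta v-\mu+u,\quad \mu=\frac1{|\Omega|}\intom u_0, & \text{in }\Omega\times(0,T_0),\\
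    (u^{m-1}\nabla u-u\nabla v)\cdot\mathbf n=\nabla v\cdot\mathbf n=0 & \text{on }\partial\Omega\times(0,T_0),\\
    u(\cdot,0)=u_0 & \text{in }\Omega,
  \end{cases}
\end{equation}
where $m>1$ and $\Omega\subset\R^n$ is a smooth bounded domain with outer normal $\mathbf n$.
Here $u$ is the density of cells which spread by degenerate diffusion and are attracted by a signal $v$ that they secrete (\cite{KS}, \cite{JL}).
In terms of the pressure $p\defs\frac{u^{m-1}}{m-1}$, the cells move with velocity $-\nabla p+\nabla v$, and the two summands may compete at the edge of the support.

For the porous medium equation, where only the first summand is present, the support never recedes, and the relation between the speed of the interface and $\nabla p$ is known as Darcy's law (\cite{Vaz}).
The initial behaviour of interfaces under additional convection was analysed in one dimension in \cite{ADK} and \cite{AD}.
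For smooth drifts, Kim and Zhang \cite{KZ} proved that the support does not recede relative to the streamlines and studied when it strictly gains on them.
Zhang \cite{Zh} established Darcy's law at positive times for one-dimensional equations with smooth interaction kernels.
The drift in \eqref{prob}, by contrast, is in general not even Lipschitz continuous at $t=0$.

For chemotaxis systems, Fischer \cite{Fi} gave sufficient conditions for initial shrinking which need no symmetry but require data flatter than $\dist^{1/(m-1)}$; see \cite{XJMY} for a model with signal consumption.
Confinement of the support is shown in \cite{KY} and \cite{SW}, and Black \cite{Bl} recently proved that vacuum regions cannot nucleate inside the positivity set.

The closest earlier work, and to our knowledge the only sharp criterion for \eqref{prob}, is due to Fuest and Heihoff \cite{FH}.
They take $\Omega=B_R(0)$ and radial data whose support has outer radius $r_1\in(0,R)$, and identify the constant
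\begin{equation}\label{eq:acrit}
  \Acrit\defs((m-1)a)^{\frac1{m-1}},\qquad\text{where}\quad a\defs\frac{\mu(R^n-r_1^n)}{nr_1^{n-1}}.
\end{equation}
For a suitably constructed radial solution, they prove that the outer radius of the support decreases at least linearly if $u_0(r)\le A(r_1-r)^{1/(m-1)}$ near $r_1$ with $A<\Acrit$, and that it increases at least linearly if the reverse inequality holds with $A>\Acrit$.
This leaves open nonradial solutions, inner boundary points, the value of the speed and the case $A=\Acrit$.
We address all four.

\paragraph{Main results.}
In all statements, $u_0\in L^\infty(\Omega)$ is nonnegative and $(u,v)$ is \emph{any} weak solution of \eqref{prob} in the sense of Definition~\ref{def:weak}.
We write $p_0\defs\frac{u_0^{m-1}}{m-1}$ and $v_0\defs v(\cdot,0)$; the latter is determined by $u_0$ through the second equation.

\begin{theorem}\label{th:speed}
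  Let $D\subset\R^n$ be open and of class $C^1$ near $x_0\in\Omega\cap\partial D$, with outer normal $\nu$ at $x_0$.
  Let $d$ be the signed distance to $\partial D$, positive in $D$.
  For $A>0$, set
  \[
    V_A\defs\frac{A^{m-1}}{m-1}+\nabla v_0(x_0)\cdot\nu .
  \]
  \begin{enumerate}
    \item If $u_0\le A\,d_+^{1/(m-1)}$ a.e.\ near $x_0$, then for each $V>V_A$ there are $\rho,T>0$ such that
    \[ u(\cdot,t)=0\quad\text{a.e.\ in }B_\rho(x_0)\cap\{d<-Vt\}\quad\text{for all }t\in(0,T). \]
    \item If $u_0\ge A\,d_+^{1/(m-1)}$ a.e.\ near $x_0$, then for each $V<V_A$ there are $\rho,T>0$ such that
    \[ u(\cdot,t)>0\quad\text{a.e.\ in }B_\rho(x_0)\cap\{d>-Vt\}\quad\text{for all }t\in(0,T). \]
    \item If merely $x_0\in\supp u_0$, then $\dist\big(x_0+t\nabla v_0(x_0),\supp u(\cdot,t)\big)=o(t)$ as $t\sea0$.
  \end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
  Let $D$ be of class $C^1$ with $\overline D\subset\Omega$, let $u_0=0$ a.e.\ outside $D$ and let $V\in\R$.
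  If at each $x_0\in\partial D$ the hypothesis of Theorem~\ref{th:speed}(i) holds for some $A$ with $V_A<V$, then $\supp u(\cdot,t)\subset\{d\ge-Vt\}$ for all small $t>0$.
\end{cor}

\begin{remark}
  \begin{enumerate}
    \item Where $\nabla v_0(x_0)\cdot\nu<0$, the threshold between shrinking and expanding is $A^{m-1}=-(m-1)\nabla v_0(x_0)\cdot\nu$.
    Where $\nabla v_0(x_0)\cdot\nu>0$, the support expands however flat the data are.
    \item In the setting of \cite{FH}, we have $\nabla v_0(x_0)\cdot\nu=-a$ for $|x_0|=r_1$, so that both assertions of \cite[Theorem~1.1]{FH} follow, now for every weak solution.
    Moreover, if $u_0(r)(r_1-r)^{-1/(m-1)}\to A\in[0,\infty]$ as $r\nearrow r_1$, then $\zeta(t)\defs\max\{|x| : x\in\supp u(\cdot,t)\}$ satisfies
    \[ \lim_{t\sea0}\frac{\zeta(t)-r_1}{t}=\frac{A^{m-1}-\Acrit^{m-1}}{m-1}. \]
    \item The proof of Theorem~\ref{th:speed} uses the second equation only to know that $\nabla v$ is continuous and $\Delta v$ is bounded up to $t=0$.
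    It therefore also covers solutions of fully parabolic systems with these two properties.
  \end{enumerate}
\end{remark}

Next, we turn to critical points, at which the initial velocity is zero.
Let $G$ be the Neumann Green function of $-\Delta$ in $\Omega$.

\begin{theorem}\label{th:acc}
  Let $x_0\in\Omega$, let $\nu$ be a unit vector with $a\defs-\nabla v_0(x_0)\cdot\nu>0$, let $H\in\R^{n\times n}$ be symmetric and let
  \[ \phi(x)\defs-a\,(x-x_0)\cdot\nu+\tfrac12(x-x_0)\cdot H(x-x_0). \]
  Assume that $p_0(x)\le K|x-x_0|$ a.e.\ for some $K>0$. Then the integrals
  \begin{equation}\label{eq:Hb}
    H_v\defs\intom u_0(y)D_x^2G(x_0,y)\dd y,\qquad
    b\defs\intom u_0(y)\,(\nabla v_0(y)\cdot\nabla_y)\nabla_xG(x_0,y)\dd y
  \end{equation}
  converge absolutely, and with $\xi\defs2a\nu+\nabla v_0(x_0)$ and
  \begin{equation}\label{eq:acc}
    \Ac\defs\frac{\xi\cdot H\xi}{a}-\xi\cdot H_v\nu+(m-1)a(\tr H-\mu)+b\cdot\nu,
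  \end{equation}
  the following holds for each $\eps>0$ and some $T=T(\eps)>0$.
  \begin{enumerate}
    \item If $p_0\le(\phi+o(|x-x_0|^2))_+$ as $x\to x_0$, then $x_0+s\nu\notin\supp u(\cdot,t)$ whenever $0<t<T$ and $(\frac\Ac2+\eps)t^2<s<T$.
    \item If $p_0\ge(\phi+o(|x-x_0|^2))_+$ as $x\to x_0$, then $x_0+s\nu\in\supp u(\cdot,t)$ whenever $0<t<T$ and $-T<s<(\frac\Ac2-\eps)t^2$.
  \end{enumerate}
\end{theorem}

Thus, if $p_0$ is the positive part of a $C^2$ function near $x_0$, the interface meets the normal line at $x_0+(\frac\Ac2t^2+o(t^2))\nu$.

In the radial case we can go beyond every finite order.
Let $\Omega=B_R(0)$, let $u_0$ and $(u,v)$ be radial, let $r_1\defs\zeta(0)\in(0,R)$, and let $a$ and $\Acrit$ be as in \eqref{eq:acrit}.
We let $P$ solve
\begin{equation}\label{eq:ode}
  P_{rr}+\frac{n-1}{r}P_r=\mu-((m-1)P)^{\frac1{m-1}},\qquad P(r_1)=0,\quad P_r(r_1)=-a,
\end{equation}
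on the maximal interval $(r_-,r_1)\subset(0,r_1)$ on which it is positive (cf.\ Lemma~\ref{lm:ode}).
We set $U\defs((m-1)P)^{1/(m-1)}$ in $(r_-,r_1)$ and $U\defs0$ elsewhere.
This profile is critical: $U(r)\sim\Acrit(r_1-r)^{1/(m-1)}$ as $r\nearrow r_1$.

\begin{theorem}\label{th:sign}
  In this radial setting, let
  \[
    r_\star\defs\inf\{r\in(0,r_1] : u_0=U\text{ a.e.\ in }(r,R)\},\qquad
    Z(r)\defs\int_r^R\varrho^{n-1}(u_0-U)(\varrho)\dd\varrho .
  \]
  \begin{enumerate}
    \item If $r_\star=0$ or $r_\star<r_-$, then $u(\cdot,t)=U$ in $(r_-,R)$, and hence $\zeta(t)=r_1$, for all small $t>0$.
    \item In all other cases, $\zeta(t)<r_1$ for all small $t>0$ if $Z\le0$ in a left neighbourhood of $r_\star$,
    and $\zeta(t)>r_1$ for all small $t>0$ if $Z\ge0$ in a left neighbourhood of $r_\star$.
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{th:rate}
  In the same setting, let $\kappa\defs\frac m{m-1}$ and suppose that $|(u_0-U)(r_1-s)|\le Ks^{\frac1{m-1}+\gamma}$ for some $K,\gamma>0$ and a.e.\ small $s>0$.
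  Then, with $\tau\defs\Acrit^{m-1}t$,
  \begin{equation}\label{eq:laplace}
    \zeta(t)=r_1+\frac{\tau^{1-\kappa}}{\Acrit\Gamma(\kappa)}\int_0^{r_1/2}(u_0-U)(r_1-s)\,e^{-s/\tau}\dd s+o(t^{1+\gamma})
    \qquad\text{as }t\sea0 .
  \end{equation}
\end{theorem}

\begin{remark}
  \begin{enumerate}
    \item Theorem~\ref{th:sign} settles the direction of motion for all radial data for which $u_0-U$ changes sign only finitely often.
    Since $r_\star<r_1$ is allowed, two data with the same mass which agree near $r_1$ may move in opposite directions.
    Hence no criterion involving only the mass and the germ of $u_0$ at $r_1$ can decide the critical case.
    \item If $\frac{u_0}{U}(r_1-s)=1+(c+o(1))s^\gamma$, then \eqref{eq:laplace} becomes
    \[ \zeta(t)=r_1+\Big(c\,\frac{\Gamma(\kappa+\gamma)}{\Gamma(\kappa)}+o(1)\Big)\tau^{1+\gamma}. \]
    \item If $\frac{u_0}{U}(r_1-s)=1+s^\gamma\sin(\log s)$ for small $s$, then
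    \[ \zeta(t)=r_1+\Big(\operatorname{Im}\frac{\Gamma(\kappa+\gamma+i)\,\tau^{i}}{\Gamma(\kappa)}+o(1)\Big)\tau^{1+\gamma}, \]
    so that $\zeta-r_1$ changes sign infinitely often as $t\sea0$.
    Such data exist because $U$ depends on $u_0$ only through $r_1$ and $\mu$, and the mass can be adjusted away from $r_1$.
    Thus even Hölder continuous critical data need not shrink, expand or wait, and some sign condition in Theorem~\ref{th:sign} is necessary.
    \item Two degenerate situations are not resolved here.
    Without symmetry, we do not decide the direction if both the velocity and $\Ac$ vanish, or if $A=\nabla v_0(x_0)\cdot\nu=0$.
    With symmetry, we do not exclude a waiting time if $Z$ changes sign infinitely often near $r_\star$ and Theorem~\ref{th:rate} provides no leading term.
  \end{enumerate}
\end{remark}

\paragraph{Strategy of our proof.}
The argument in \cite{FH} rests on the equation for the accumulated mass and is therefore tied to radial symmetry.
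We instead regard $v$ as given and work with the pressure, which formally satisfies $\Lc p=0$ for
\begin{equation}\label{eq:L}
  \Lc q\defs q_t-|\nabla q|^2+\nabla v\cdot\nabla q-(m-1)q(\Delta q-\Delta v).
\end{equation}
The main step is a stability lemma: If a polynomial $Q$ solves $\Lc Q=0$ and matches $p_0$ up to a certain order at a point, then $p=Q_+$ up to the same order.
The barriers are $Q\pm2\eps N^k$, where $N$ is a smoothed version of $|x-x_0|+2\Lambda t$.
As the coefficient of $\Delta q$ in \eqref{eq:L} vanishes at the interface, the time derivative of $N^k$ dominates all other contributions if $\Lambda$ is large.
Affine $Q$ give Theorem~\ref{th:speed}.
Quadratic $Q$ give Theorem~\ref{th:acc}, once we have shown that $\nabla v$ is differentiable at $(x_0,0)$ although $u_0$ is merely bounded elsewhere.

For Theorems~\ref{th:sign} and~\ref{th:rate}, we use mass comparison as in \cite{JL}, \cite{KY}, \cite{SW} and \cite{FH}, but with barriers obtained by displacing the mass function $W$ of $U$.
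For $W(s+\theta(s,t))$, the equation reduces in leading order to the linear equation $\theta_\tau=s\theta_{ss}+\kappa\theta_s$.
Operators of this type are familiar from the regularity theory of the porous medium equation (\cite{An}), and their kernel was found by Feller \cite{Fe}.

\paragraph{Plan of the paper.}
Section~\ref{sec:weak} introduces weak solutions and Section~\ref{sec:cmp} develops the comparison argument for the pressure, from which Theorems~\ref{th:speed} and~\ref{th:acc} are derived in Section~\ref{sec:general}.
Section~\ref{sec:mass} provides the radial tools, and Section~\ref{sec:radial} contains the proofs of Theorems~\ref{th:sign} and~\ref{th:rate}.

\paragraph{Notation.}
Supports are essential supports, and radial functions are identified with their profiles.
A statement containing $\pm$ stands for two statements, one with all upper and one with all lower signs.

\section{Weak solutions}\label{sec:weak}
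We use the solution concept of \cite{SW} and \cite{FH}, without the symmetry requirement.

\begin{definition}\label{def:weak}
  A pair $(u,v)$ with $0\le u\in L^\infty_{\mathrm{loc}}(\Ombar\times[0,T_0))$, $u^m\in L^2_{\mathrm{loc}}([0,T_0);W^{1,2}(\Omega))$ and $v\in L^\infty_{\mathrm{loc}}([0,T_0);W^{1,2}(\Omega))$ is a \emph{weak solution} of \eqref{prob} if
  \begin{align*}
    -\int_0^{T_0}\!\!\intom u\varphi_t-\intom u_0\varphi(\cdot,0)&=-\int_0^{T_0}\!\!\intom\Big(\frac1m\nabla u^m-u\nabla v\Big)\cdot\nabla\varphi,\\
    \int_0^{T_0}\!\!\intom\nabla v\cdot\nabla\varphi&=\int_0^{T_0}\!\!\intom(u-\mu)\varphi
  \end{align*}
  for all $\varphi\in C_c^\infty(\Ombar\times[0,T_0))$.
\end{definition}

For radial data, local weak solutions are constructed in \cite[Lemmas~2.1 and~2.3]{SW}.
In general, they arise in the standard way from nondegenerate approximations, which the maximum principle bounds for a short time by a solution of $y'=y^2$.
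No construction enters our proofs.

We fix a weak solution and, after decreasing $T_0$, assume that $u$ is bounded; constants may depend on this solution.
Since $u_t\in L^2_{\mathrm{loc}}([0,T_0);(W^{1,2}(\Omega))^\star)$, we may take $t\mapsto u(\cdot,t)$ weakly-$\star$ continuous in $L^\infty(\Omega)$ with $u(\cdot,0)=u_0$.
An a.e.\ inequality between $u$ and a continuous function then holds a.e.\ in space for \emph{every} time.

We normalize $v$ by $\intom v=0$.
The solution operator of the Neumann problem maps $L^q(\Omega)$ compactly into $C^1(\Ombar)$ for $n<q<\infty$, so that
\begin{equation}\label{eq:vreg}
  \nabla v\text{ is bounded and continuous on }\Ombar\times[0,T_0),\quad\text{and}\quad\Delta v=\mu-u\text{ is bounded}.
\end{equation}
Finally, for $\varphi\in C^2(\Ombar\times[0,T_0))$ with $\nabla\varphi\cdot\mathbf n=0$, the function $t\mapsto\intom u\varphi$ is locally absolutely continuous with
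\begin{equation}\label{eq:veryweak}
  \frac{\mathrm d}{\mathrm dt}\intom u\varphi=\intom u(\varphi_t+\nabla v\cdot\nabla\varphi)+\frac1m\intom u^m\Delta\varphi .
\end{equation}

\section{Comparison argument}\label{sec:cmp}
We first compare $p$ with smooth barriers.
The proof follows the $L^1$ technique of Alt--Luckhaus \cite{AL} and Otto \cite{Ot}; we include it because only \eqref{eq:vreg} is known about the drift.

\begin{lemma}\label{lm:cmp}
  Let $B\subset\Omega$ be a ball, $T\in(0,T_0)$, and let $q\in C^2(\overline B\times[0,T])$ satisfy $\pm\Lc q\ge c$ a.e.\ for some $c>0$.
  If $\pm(q_+-p)\ge0$ holds at $t=0$ and in $(B\setminus B')\times(0,T)$ for some ball $B'\Subset B$, then it holds in $B\times(0,T)$.
\end{lemma}
\begin{proof}
  The hypotheses persist if $q$ is replaced by $q\pm\eta$ with small $\eta>0$, and it suffices to prove the claim along a null sequence of such $\eta$.
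  The distribution function of $q$ is differentiable a.e., so we may assume that $|\{0<q<\lambda\}|\le C\lambda$ for all $\lambda>0$.
  Then $\tu\defs((m-1)q_+)^{1/(m-1)}$ has the property that $\tu^{2-m}$ is integrable over $\{q>0\}$.
  Hence $\tu\in W^{1,1}(B\times(0,T))$, $\frac1m\nabla\tu^m=\tu\nabla q$ and
  \begin{equation}\label{eq:tu}
    \tu_t-\nabla\cdot\Big(\frac1m\nabla\tu^m-\tu\nabla v\Big)=\mathbf 1_{\{q>0\}}\,\tu^{2-m}\Lc q\in L^1(B\times(0,T)).
  \end{equation}

  Choose $h\in C^1(\R)$ with $0\le h'\le2$ such that $h(y)=0$ for $\pm y\le0$ and $h(y)=\pm1$ for $\pm y\ge1$.
  Let $h_\delta\defs h(\cdot/\delta)$ and $z\defs\frac1m(u^m-\tu^m)$, and define
  \begin{align*}
    \Psi_\delta(u,\tu)&\defs\int_{\tu}^uh_\delta\Big(\frac{y^m-\tu^m}m\Big)\dd y,\qquad
    F_\delta\defs(u-\tu)h_\delta(z)-\Psi_\delta(u,\tu),\\
    E_\delta&\defs\int_{\tu}^uh_\delta'\Big(\frac{y^m-\tu^m}m\Big)(\tu^{m-1}-y^{m-1})\dd y .
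  \end{align*}
  The function $\Psi_\delta$ is of class $C^1$ and convex in its first argument, with partial derivatives $h_\delta(z)$ and $-h_\delta(z)-E_\delta$.
  Moreover, $F_\delta$ is a $C^1$ function of $(u^m,\tu)$, and the chain rule gives
  \begin{equation}\label{eq:F}
    \nabla F_\delta=(u-\tu)\nabla h_\delta(z)+E_\delta\nabla\tu .
  \end{equation}
  Since $|y^m-\tu^m|\le m\delta$ implies $|y-\tu|\le\min\{(m\delta)^{1/m},m\delta\tu^{1-m}\}$, we have
  \begin{equation}\label{eq:EF}
    |F_\delta|\le(m\delta)^{\frac1m},\qquad|E_\delta|\le2m+1,\qquad E_\delta\to0\ \text{ pointwise in }\{\tu>0\}\text{ as }\delta\sea0 .
  \end{equation}
  By hypothesis, $h_\delta(z)$ and $F_\delta$ vanish outside $B'$, and $\Psi_\delta(u,\tu)$ vanishes at $t=0$.

  We extend $u$ and $\tu$ to $t<0$ by their initial values.
  By convexity,
  \[ \Psi_\delta(u(t),\tu(t))-\Psi_\delta(u(t-\tau),\tu(t))\le h_\delta(z(t))\,(u(t)-u(t-\tau))\qquad\text{for }\tau>0 . \]
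  We add $\Psi_\delta(u(t-\tau),\tu(t))-\Psi_\delta(u(t-\tau),\tu(t-\tau))$ to both sides, divide by $\tau$, integrate and let $\tau\sea0$.
  For a.e.\ $t_1\in(0,T)$, this yields
  \[ \int_B\Psi_\delta(u,\tu)(t_1)\le\int_0^{t_1}\langle u_t,h_\delta(z)\rangle-\int_0^{t_1}\!\!\int_B(h_\delta(z)+E_\delta)\tu_t . \]
  Now we test the equation for $u$ and \eqref{eq:tu} with $h_\delta(z)$.
  As $h_\delta(z)\Lc q\ge0$, we obtain, using \eqref{eq:F} in the second step,
  \begin{align*}
    \int_B\Psi_\delta(u,\tu)(t_1)
    &\le\int_0^{t_1}\!\!\int_B\Big(-h_\delta'(z)|\nabla z|^2+(u-\tu)\nabla v\cdot\nabla h_\delta(z)-E_\delta\tu_t\Big)\\
    &\le-\int_0^{t_1}\!\!\int_B\Big(F_\delta\Delta v+E_\delta(\tu_t+\nabla v\cdot\nabla\tu)\Big).
  \end{align*}
  By \eqref{eq:vreg}, \eqref{eq:EF} and dominated convergence, the right-hand side tends to $0$ as $\delta\sea0$.
  The left-hand side tends to $\int_B(\pm(u-\tu))_+(t_1)$.
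\end{proof}

A first consequence is that local bounds for $p_0$ survive for a short time, up to a small loss.
The choice $c=-\eta$ below shows in particular that vacuum persists.

\begin{lemma}\label{lm:short}
  For all $\rho,\eta>0$ there is $T>0$ such that the following holds whenever $B_{2\rho}(y)\subset\Omega$ and $c\in\R$:
  If $\pm(c_+-p_0)\ge0$ in $B_{2\rho}(y)$, then $\pm((c\pm\eta)_+-p)\ge0$ in $B_\rho(y)\times(0,T)$.
\end{lemma}
\begin{proof}
  With $L\defs\|p\|_{L^\infty}$, we may assume that $-\eta\le c\le L$. Let
  \[ q\defs c\pm\Big(\frac{L+\eta+1}{27\rho^6}\,(|x-y|^2-\rho^2)_+^3+K't\Big). \]
  Near $\partial B_{2\rho}(y)$ we have $q>L$ for the upper and $q<0$ for the lower sign.
  As long as $K't\le\eta$, the function $q$ and its first two spatial derivatives are bounded independently of $K'$, $c$ and $y$.
  Hence $\pm\Lc q\ge1$ for large $K'$, and Lemma~\ref{lm:cmp} applies in $B_{2\rho}(y)\times(0,\eta/K')$.
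\end{proof}

For $\Lambda\ge1$ and $\lambda>0$, we introduce
\begin{equation}\label{eq:N}
  N(x,t)\defs\big(|x|^2+(\Lambda t+\lambda)^2\big)^{\frac12}+\Lambda t,\qquad x\in\R^n,\ t\ge0 .
\end{equation}
This smooth function satisfies
\begin{equation}\label{eq:Nprop}
  \max\{|x|+t,\lambda\}\le N\le|x|+2\Lambda t+\lambda,\quad N_t\ge\Lambda,\quad|\nabla N|\le1,\quad0\le\Delta N\le\frac{2n}N .
\end{equation}
It allows us to prove the stability lemma.

\begin{lemma}\label{lm:stab}
  Let $k\in\{1,2\}$ and $K\ge1$.
  There is $C>0$ such that for all $\eps\in(0,K]$ and $\rho\in(0,\min\{\frac14,T_0\})$ one can find $T>0$ with the following property.

  Let $B_{2\rho}(y)\subset\Omega$, and let $Q$ be a polynomial in $(x-y,t)$ of degree at most $2$ with $Q(y,0)=0$ and coefficients bounded by $K$. If
  \begin{alignat*}{2}
    \pm\Lc Q&\ge-\eps(|x-y|+t)^{k-1}&\qquad&\text{in }B_\rho(y)\times(0,\rho),\\
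    \pm\big((Q(\cdot,0)\pm\eps|x-y|^k)_+-p_0\big)&\ge0&&\text{in }B_{2\rho}(y),
  \end{alignat*}
  then
  \[ \pm\big((Q\pm C\eps(|x-y|+t)^k)_+-p\big)\ge0\qquad\text{in }B_\rho(y)\times(0,T). \]
\end{lemma}
\begin{proof}
  We take $y=0$; no constant below depends on $y$ or $Q$.
  Let $q\defs Q\pm2\eps N^k$ with $\lambda\le\frac14$, and let $T\le\min\{\rho,\frac1{4\Lambda}\}$, so that $N\le1$ in $B_\rho(0)\times(0,T)$.
  By \eqref{eq:Nprop},
  \[ |\nabla N^k|+N|\Delta N^k|\le C_1N^{k-1},\qquad|Q|+|q|\le C_1N,\qquad|\nabla Q|+|\Delta Q|\le C_1 \]
  there, with $C_1$ independent of $\Lambda$, $\lambda$, $\eps$ and $\rho$. We compute
  \begin{align*}
    \pm(\Lc q-\Lc Q)=2\eps\Big[&(N^k)_t-(\nabla q+\nabla Q-\nabla v)\cdot\nabla N^k\\
    &-(m-1)\big(q\Delta N^k+N^k(\Delta Q-\Delta v)\big)\Big].
  \end{align*}
  By \eqref{eq:vreg}, the right-hand side is at least $2\eps(\Lambda-C_2)N^{k-1}$, with $C_2$ independent of the same parameters.
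  Fixing $\Lambda\defs C_2+1$, we obtain $\pm\Lc q\ge\eps N^{k-1}\ge\eps\lambda^{k-1}$.

  The ordering at $t=0$ follows from $N\ge|x|$.
  To verify it near $\partial B_\rho(0)$, note that $\phi\defs Q(\cdot,0)\pm\eps|x|^k$ is Lipschitz continuous in $B_{2\rho}(0)$ with a constant depending only on $K$ and $n$.
  Applying Lemma~\ref{lm:short} in small balls centred on $\partial B_\rho(0)$, we may thus decrease $T$ so that $\pm((\phi\pm\frac12\eps\rho^k)_+-p)\ge0$ near $\partial B_\rho(0)$ for $t<T$.
  On the other hand, $\pm(q-\phi)\ge\eps|x|^k-C_3t\ge\frac12\eps\rho^k$ near $\partial B_\rho(0)$ if $T$ is small.
  As $T$ does not depend on $\lambda$, we may apply Lemma~\ref{lm:cmp} and then let $\lambda\sea0$.
  This gives the claim with $C\defs2(2\Lambda)^k$.
\end{proof}

The last lemma of this section says that mass is carried along by the drift.
For smooth drifts, a stronger statement can be found in \cite[Section~3]{KZ}.

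\begin{lemma}\label{lm:persist}
  Let $\hat u$ be bounded and nonnegative and satisfy \eqref{eq:veryweak} for small times, with $\hat u$ in place of $u$ and the same $v$.
  If $y\in\Omega\cap\supp\hat u(\cdot,0)$, then $\dist(y+t\nabla v_0(y),\supp\hat u(\cdot,t))=o(t)$ as $t\sea0$.
\end{lemma}
\begin{proof}
  Given $\eps>0$, choose $\rho,T>0$ such that $B_{2\rho}(y)\subset\Omega$, $|\nabla v-\nabla v_0(y)|\le\eps$ in $B_{2\rho}(y)\times(0,T)$ and $(|\nabla v_0(y)|+\eps)T<\rho$.
  For $\lambda\in(0,\rho)$, let
  \[ f\defs(\lambda+\eps t)^2-|x-y-t\nabla v_0(y)|^2\qquad\text{and}\qquad\varphi\defs f_+^3 . \]
  In $\{f>0\}$ we have $f_t+\nabla v\cdot\nabla f\ge0$ and
  \[ \Delta\varphi=6f\big(4(\lambda+\eps t)^2-(n+4)f\big)\ge-C\lambda^{-2}\varphi, \]
  since the middle expression is negative only if $(n+4)f>4\lambda^2$.
  By \eqref{eq:veryweak}, $\frac{\mathrm d}{\mathrm dt}\intom\hat u\varphi\ge-C'\lambda^{-2}\intom\hat u\varphi$, so that $\intom\hat u\varphi$ remains positive in $[0,T)$.
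  The distance in question is hence at most $\lambda+\eps t$, and we let $\lambda\sea0$.
\end{proof}

\section{Proofs of Theorems~\ref{th:speed} and~\ref{th:acc}}\label{sec:general}
For the initial velocity, it suffices to insert planar waves into Lemma~\ref{lm:stab}.

\begin{proof}[Proof of Theorem~\ref{th:speed}]
  Part (iii) is Lemma~\ref{lm:persist}. We treat (i) with the upper and (ii) with the lower sign.
  Let $\alpha\defs\frac{A^{m-1}}{m-1}$, so that the hypothesis reads $\pm(\alpha d_+-p_0)\ge0$ near $x_0$.
  For $y\in\partial D$, set $Q_y\defs\alpha((y-x)\cdot\nu+V_At)$. Then
  \[ \Lc Q_y=\alpha(\nabla v_0(x_0)-\nabla v)\cdot\nu+(m-1)Q_y\Delta v . \]
  Let $\eps\in(0,1)$.
  By \eqref{eq:vreg} and since $D$ is of class $C^1$ near $x_0$, there is $\rho>0$ such that for all $y\in\partial D\cap B_\rho(x_0)$,
  \[ |\Lc Q_y|\le\eps\ \text{ in }B_\rho(y)\times(0,\rho)\qquad\text{and}\qquad|\alpha d-Q_y(\cdot,0)|\le\eps|x-y|\ \text{ in }B_{2\rho}(y). \]
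  We may assume that $B_{3\rho}(x_0)\subset\Omega$ and that the hypothesis holds in this ball.

  We apply Lemma~\ref{lm:stab} with $k=1$ for all $y$ in a countable dense subset of $\partial D\cap B_\rho(x_0)$.
  For given $x\in B_{\rho/2}(x_0)$, we then let $y$ approach a point of $\partial D$ nearest to $x$.
  This provides $T>0$ and a constant $C$ independent of $\eps$ such that
  \[ \pm\Big(\big(\alpha(d+V_At)\pm C\eps(|d|+t)\big)_+-p\Big)\ge0\qquad\text{in }B_{\rho/2}(x_0)\times(0,T). \]
  Now let $\pm(V-V_A)>0$, and consider a point with $e\defs\mp(d+Vt)>0$. Then
  \[ \pm\alpha(d+V_At)+C\eps(|d|+t)\le-\alpha e-\alpha|V-V_A|t+C\eps\big(e+(|V|+1)t\big), \]
  which is negative if $\eps$ was chosen small in terms of $\alpha$, $V$, $V_A$ and $C$.
  At such points, therefore, $p=0$ in case (i) and $p>0$ in case (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  By compactness of $\partial D$, there are $\rho\in(0,\dist(D,\partial\Omega))$ and $T>0$ with $|V|T<\frac\rho2$ such that $u(\cdot,t)=0$ in $\{-\rho<d<-Vt\}$ for $t<T$.
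  Take a smooth $\varphi=\varphi(x)\ge0$ which equals $1$ in $\{d\le-\rho\}$ and $0$ in $\{d\ge-\frac\rho2\}$.
  By \eqref{eq:veryweak}, $\intom u\varphi$ is constant in $[0,T)$ and hence zero.
\end{proof}

For the acceleration, we need a first-order expansion of the drift.

\begin{lemma}\label{lm:drift}
  Suppose that $x_0=0\in\Omega$ and $p_0(x)\le K|x|$.
  Then the integrals in \eqref{eq:Hb} converge absolutely and, as $|x|+t\to0$,
  \[ \nabla v(x,t)=\nabla v_0(0)+H_vx+tb+o(|x|+t),\qquad\Delta v(x,t)=\mu+o(1). \]
\end{lemma}
\begin{proof}
  Let $\beta\defs\frac1{m-1}$.
  Lemma~\ref{lm:stab} with $k=1$ and $Q=0$, together with the boundedness of $u$, shows that
  \begin{equation}\label{eq:growth}
    u(y,t)\le C(|y|+t)^\beta\qquad\text{for a.e.\ }y\in\Omega\text{ and all small }t\ge0 .
  \end{equation}
  This proves the claim on $\Delta v$.

  We have $\nabla v(x,t)=\intom\mathcal K(x,y)u(y,t)\dd y$ with $\mathcal K\defs\nabla_xG$.
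  For $x$ near $0$, the function $G$ differs from the fundamental solution by a function which is smooth up to $\partial\Omega$.
  Thus $|\mathcal K|\le C|x-y|^{1-n}$ and $|\nabla_{x,y}\mathcal K|\le C|x-y|^{-n}$, and \eqref{eq:growth} yields the convergence of the integrals.
  Moreover, $\mathcal K(x,\cdot)$ is harmonic in $\Omega\setminus\{x\}$ and has vanishing normal derivative on $\partial\Omega$.

  Let $\rho\defs|x|+t$ and $\chi_\rho\defs\chi(\cdot/\rho)$, where $\chi$ is a smooth cutoff with $\chi=0$ in $B_2(0)$ and $\chi=1$ outside $B_3(0)$.
  By \eqref{eq:growth}, inserting the factor $\chi_\rho(y)$ changes the integrals representing $\nabla v(x,t)$, $\nabla v_0(x)$ and $\nabla v_0(0)$ only by $O(\rho^{1+\beta})$.
  For $y\in\supp\chi_\rho$, $|x'|\le\rho$ and $t'\le t$, we have
  \begin{equation}\label{eq:dom}
    u(y,t')\,|\nabla_{x,y}\mathcal K(x',y)|\le C|y|^{\beta-n}.
  \end{equation}
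  Dominated convergence therefore gives $\nabla v_0(x)-\nabla v_0(0)=H_vx+o(\rho)$.

  Next, we apply \eqref{eq:veryweak} to the components of $\chi_\rho\mathcal K(x,\cdot)$.
  Since $\mathcal K(x,\cdot)$ is harmonic in $\supp\chi_\rho$, only terms containing a derivative of $\chi_\rho$ remain of the diffusive part.
  All such terms, including the one from the drift, are of size $O(\rho^{m\beta-1}+\rho^\beta)=O(\rho^\beta)$. Hence
  \[ \nabla v(x,t)-\nabla v_0(x)=\int_0^t\!\!\intom\chi_\rho(y)\,u(y,t')\,(\nabla v(y,t')\cdot\nabla_y)\mathcal K(x,y)\dd y\dd t'+O(\rho^{1+\beta}). \]
  The inner integral tends to $b$ as $\rho\to0$, uniformly in $t'\le t$.
  Indeed, the region $|y|<\delta$ contributes $O(\delta^\beta)$ by \eqref{eq:dom}, while in the remaining region $u(\cdot,t')$ converges weakly and the other factors converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acc}]
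  We may assume that $x_0=0$. Let
  \[ \ell\defs-H\xi+aH_v\nu-(m-1)a(\tr H-\mu)\nu\qquad\text{and}\qquad Q\defs\phi+t\,\ell\cdot x+\tfrac12a\Ac t^2 . \]
  Then $\nabla Q=-a\nu+Hx+t\ell$.
  By Lemma~\ref{lm:drift}, the identity $\nabla v_0(0)\cdot\nu=-a$ and the symmetry of $H$ and $H_v$,
  \begin{align*}
    \Lc Q={}&\ell\cdot x+a\Ac t+\xi\cdot(Hx+t\ell)-a\nu\cdot(H_vx+tb)\\
    &+(m-1)a(\tr H-\mu)\,\nu\cdot x+o(|x|+t).
  \end{align*}
  The terms linear in $x$ cancel by the choice of $\ell$.
  The coefficient of $t$ is $a\Ac+\xi\cdot\ell-a\,b\cdot\nu$, which vanishes by \eqref{eq:acc} because $\xi\cdot\nu=a$.
  Thus $\Lc Q=o(|x|+t)$.

  Lemma~\ref{lm:stab} with $k=2$ now shows that for each $\eps'>0$,
  \[ \pm\big((Q\pm\eps'(|x|^2+t^2))_+-p\big)\ge0\qquad\text{near }(0,0), \]
  with the upper sign in case (i) and the lower sign in case (ii).
  For small $|s|$ and $t$,
  \[ \big|Q(s\nu,t)+as-\tfrac12a\Ac t^2\big|+\eps's^2\le\eps'|s| . \]
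  If $\eps'$ is small in terms of $\eps$, $a$ and $\Ac$, the function $Q\pm\eps'(|x|^2+t^2)$ is therefore negative in case (i), and positive in case (ii), at the points $(s\nu,t)$ in question.
  By continuity, it keeps this sign in a neighbourhood of each of them.
\end{proof}

\section{Mass accumulation functions}\label{sec:mass}
From now on, we work in the radial setting of Theorem~\ref{th:sign} and use the variable $s\defs r_1-r\in[r_1-R,r_1)$.
Primes denote derivatives with respect to $s$. We set
\[ \omega(s)\defs(r_1-s)^{n-1},\qquad g(s)\defs\frac\mu n\big(R^n-(r_1-s)^n\big),\qquad\sigma\defs(m-1)a=\Acrit^{m-1}, \]
and consider the mass outside a ball,
\[ w(s,t)\defs\int_{r_1-s}^R\varrho^{n-1}u(\varrho,t)\dd\varrho,\qquad W(s)\defs\int_{r_1-s}^R\varrho^{n-1}U(\varrho)\dd\varrho . \]
The function $w$ is continuous, $w_s=\omega u$, $v_r=(w-g)/\omega$ and
\[ \zeta(t)=r_1-\max\{s : w(s,t)=0\}. \]
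Integrating the first equation in \eqref{prob}, we see that $w_t$ is locally square integrable and that
\begin{equation}\label{eq:P}
  \Pc w\defs w_t-\frac\omega m\Big(\Big(\frac{w_s}\omega\Big)^m\Big)_s-\frac{w-g}\omega\,w_s=0\qquad\text{a.e.}
\end{equation}
In particular, $w(s,\cdot)$ is constant as long as $u$ vanishes near the corresponding sphere.
We first collect the properties of the stationary profile.

\begin{lemma}\label{lm:ode}
  The function $P$ is well-defined, and $\Pc W=0$.
  As a function of $s$, it belongs to $C^2([0,r_1-r_-))$ and satisfies $\omega P'=g-W$ and $P'(0)=a$.
  If $r_->0$, then $P$ vanishes at $r=r_-$ and $P_r(r_-)\ge a$.
\end{lemma}
\begin{proof}
  Since $g(0)=a\omega(0)$, problem \eqref{eq:ode} is equivalent to
  \[ \omega P'=g-W,\qquad W'=\omega((m-1)P_+)^{\frac1{m-1}},\qquad P(0)=W(0)=0 . \]
  Peano's theorem gives a local solution, and each solution satisfies $P\sim as$ as $s\sea0$.
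  For two solutions, we hence have $|P_1'-P_2'|\le C|W_1-W_2|$ and $|W_1'-W_2'|\le Cs^{\kappa-2}|P_1-P_2|$ near $0$, so that Grönwall's lemma yields uniqueness.
  As $P'\le g/\omega$, the solution extends until $P$ vanishes or $s$ reaches $r_1$.
  The identity $\Pc W=0$ follows from $\frac1m(U^m)'=UP'$.

  Finally, $\mathcal E\defs\frac12P_r^2-\mu P+\frac1mU^m$ satisfies $\mathcal E_r=-\frac{n-1}rP_r^2\le0$.
  If $r_->0$, then $P_r(r_-)\ge0$ and $P_r(r_-)^2=2\mathcal E(r_-)\ge2\mathcal E(r_1)=a^2$.
\end{proof}

The comparison principle for $\Pc$ can be proved directly at the level of weak solutions.

\begin{lemma}\label{lm:cmpw}
  Let $I\subset[r_1-R,r_1)$ be a compact interval, and let $w_1,w_2\in C^0(I\times[t_0,t_1])$ be such that $u_i\defs\partial_sw_i/\omega$ is bounded and nonnegative and $\partial_tw_i,\,\partial_su_i^m\in L^2$.
  If $\Pc w_1\le0\le\Pc w_2$ a.e.\ and $w_1\le w_2$ on the parabolic boundary, then $w_1\le w_2$ in $I\times[t_0,t_1]$.
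\end{lemma}
\begin{proof}
  The difference $z\defs w_1-w_2$ satisfies
  \begin{equation}\label{eq:z}
    z_t\le\frac\omega m(u_1^m-u_2^m)_s+\frac{w_1-g}\omega z_s+u_2z .
  \end{equation}
  We multiply by $z_+/\omega$ and integrate by parts.
  Since $(u_1^m-u_2^m)z_s\ge0$, this gives
  \begin{equation}\label{eq:energy}
    \frac12\frac{\mathrm d}{\mathrm dt}\int_I\frac{z_+^2}\omega\le\int_I\Big(u_2-\frac\omega2\Big(\frac{w_1-g}{\omega^2}\Big)_s\Big)\frac{z_+^2}\omega\le C\int_I\frac{z_+^2}\omega,
  \end{equation}
  and Grönwall's lemma applies.
\end{proof}

All our barriers are displacements of $W$.

\begin{lemma}\label{lm:displ}
  There are $\delta_0,C>0$ with the following property.
  Let $\theta$ be a $C^1$ function with bounded weak derivative $\theta_{ss}$ on a compact rectangle on which $|s|,|\theta|,|\theta_s|\le\delta_0$, and let $S\defs s+\theta$.
  Then $\tw\defs W(S)$ has the regularity required in Lemma~\ref{lm:cmpw}, $\Pc\tw=0$ a.e.\ in $\{S\le0\}$, and a.e.\ in $\{S>0\}$ we have
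  \[ \Pc\tw=W'(S)\big[\theta_t-\sigma(S\theta_{ss}+\kappa\theta_s)+\Rc\big] \]
  with
  \[ |\Rc|\le C|\theta|+C(|s|+|\theta|+|\theta_s|)(|\theta_s|+S|\theta_{ss}|). \]
\end{lemma}
\begin{proof}
  We have $\tw_s/\omega=U(S)J$ with $J\defs\frac{\omega(S)}{\omega(s)}S_s>0$.
  Since $W$ and $U^m$ are of class $C^1$ and vanish on the negative axis, the first two claims follow.
  In $\{S>0\}$,
  \[ \Pc\tw=W'(S)\Big\{\theta_t-S_s\Big[P'(S)S_sJ^{m-1}+(m-1)P(S)J^{m-2}J_s+\frac{W(S)-g(s)}{\omega(s)}\Big]\Big\}. \]
  By Lemma~\ref{lm:ode}, the last fraction equals $-P'(S)+O(|\theta|)$, and $P'(S)=a+O(S)$ as well as $P(S)=aS+O(S^2)$.
  It remains to insert
  \begin{gather*}
    S_sJ^{m-1}=1+m\theta_s+O(|\theta|+\theta_s^2),\qquad J=1+O(|\theta|+|\theta_s|),\\
    J_s=(1+O(|\theta|))\theta_{ss}+O(|\theta|+|\theta_s|)
  \end{gather*}
  and to note that $ma=\sigma\kappa$.
\end{proof}

We also need estimates for the linear equation which appears here.
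To state them, we write
\[ I_\alpha[\psi](\tau)\defs\frac1{\Gamma(\alpha)}\int_0^\infty\psi(\tau y)y^{\alpha-1}e^{-y}\dd y\qquad\text{for }\alpha,\tau>0 . \]

\begin{lemma}\label{lm:linear}
  Let $k>1$, and let $\psi\in C^2((0,\infty))$ satisfy $|\psi^{(j)}(s)|\le Ks^{k-j}$ for $j\in\{0,1,2\}$.
  Then there are $C>0$ and $\Theta\in C^1(\R\times(0,\infty))$ such that $\Theta(0,\tau)=I_\kappa[\psi](\tau)$ and
  \begin{alignat}{2}
    |\partial_s^j\Theta|&\le C(|s|+\tau)^{k-j}&\qquad&\text{for }s\ne0,\ j\in\{0,1,2\},\label{eq:Th1}\\
    |\Theta_\tau-s\Theta_{ss}-\kappa\Theta_s|&\le C(-s)_+\tau^{k-2}&&\text{for }s\ne0,\label{eq:Th2}\\
    |\Theta(s,\tau)-\psi(s)|&\le C\tau(s+\tau)^{k-1}&&\text{for }s>0,\label{eq:Th3}\\
    |\Theta(s,\tau)|&\le C\tau^{k-1}(|s|+\tau)&&\text{for }s\le0 .\label{eq:Th4}
  \end{alignat}
  Moreover, $\Theta_{ss}=0$ for $s<0$.
\end{lemma}
\begin{proof}
  For $s\ge0$, we use Feller's kernel \cite{Fe} in the form
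  \[ T_\alpha[\psi](s,\tau)\defs\sum_{i=0}^\infty e^{-s/\tau}\frac{(s/\tau)^i}{i!}\,I_{\alpha+i}[\psi](\tau) \]
  and set $\Theta\defs T_\kappa[\psi]$.
  We have $I_{\alpha+1}[\psi]-I_\alpha[\psi]=\tau I_{\alpha+1}[\psi']$ and $\partial_\tau I_\alpha[\psi]=\alpha I_{\alpha+1}[\psi']$, and the same identities hold for $\psi'$ in place of $\psi$.
  Consequently, $\Theta_s=T_{\kappa+1}[\psi']$, $\Theta_{ss}=T_{\kappa+2}[\psi'']$ and
  \[ \Theta_\tau=\kappa T_{\kappa+1}[\psi']+\frac s\tau\big(T_{\kappa+2}[\psi']-T_{\kappa+1}[\psi']\big)=\kappa\Theta_s+s\Theta_{ss}. \]
  For fixed $l>-1$ and $\alpha\ge1$, we have $I_{\alpha+i}[s^l]=\tau^l\frac{\Gamma(\alpha+i+l)}{\Gamma(\alpha+i)}\le C\tau^l(1+i)^l$.
  The mean of $(1+i)^l$ under the Poisson distribution with parameter $s/\tau$ is at most $C(1+s/\tau)^l$.
  This proves \eqref{eq:Th1} for $s>0$.

  Furthermore, $\Theta(s,\tau)$ is the integral of $\psi$ against a probability measure with mean $s+\kappa\tau$, variance $2s\tau+\kappa\tau^2$ and locally bounded moments of all orders.
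  Thus $\Theta(s,\tau)\to\psi(s)$ as $\tau\sea0$, and \eqref{eq:Th3} follows by integrating $|\Theta_\tau|\le C(s+\tau)^{k-1}$.

  For $s<0$, we set $\Theta\defs I_\kappa[\psi]+sI_{\kappa+1}[\psi']$.
  Then $\Theta_\tau-\kappa\Theta_s=s(\kappa+1)I_{\kappa+2}[\psi'']$, and the remaining claims follow.
\end{proof}

\section{Proofs of Theorems~\ref{th:sign} and~\ref{th:rate}}\label{sec:radial}
The proof of Theorem~\ref{th:sign} has two ingredients.
The strong maximum principle carries a strict ordering of $w$ and $W$ towards the interface, and an argument of Hopf type converts it into motion.
We use the former in the following version, a consequence of the Harnack inequality in \cite{AS}:
If a continuous, nonnegative weak solution of a linear, homogeneous, locally uniformly parabolic equation in divergence form with locally bounded measurable coefficients in an open rectangle vanishes at some point, then it vanishes identically at all earlier times.

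\begin{proof}[Proof of Theorem~\ref{th:sign}]
  Let $z\defs w-W$, so that $z(s,0)=Z(r_1-s)$ and $z(r_1-R,t)=0$, and let $s_-\defs r_1-r_-$.

  (i) If $r_\star<r_-$, choose $r_0\in(r_\star,r_-)$.
  By Lemma~\ref{lm:short}, $u$ vanishes near $\partial B_{r_0}(0)$ for a short time, during which $z(r_1-r_0,t)=0$.
  Two applications of Lemma~\ref{lm:cmpw} show that $z=0$ for $s\le r_1-r_0$.

  If $r_\star=0$, then $u_0=U$, and conservation of mass gives $|z|+|w-g|+|W-g|\le C(r_1-s)^n$.
  Hence the computation leading to \eqref{eq:energy} is valid for $\pm z$ on the whole interval $(r_1-R,r_1)$: The coefficient remains bounded and the boundary terms vanish as $s\nearrow r_1$.
  Again, $z=0$.

  (ii) Suppose that $\pm Z\ge0$ in a left neighbourhood of $r_\star$.
  By the definition of $r_\star$, there is $r_0\in(0,r_\star)$ such that $\pm Z(r_0)>0$ and $\pm Z\ge0$ in $[r_0,R]$.
  If $r_\star>r_-$, we may also require that $r_0>r_-$.
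  Let $s_0\defs r_1-r_0$, and choose $T>0$ such that $\pm z(s_0,t)>0$ for $t\in[0,T]$.
  By Lemma~\ref{lm:cmpw},
  \begin{equation}\label{eq:weakorder}
    \pm z\ge0\qquad\text{in }[r_1-R,s_0]\times[0,T].
  \end{equation}

  \emph{Step 1: We have $\pm z>0$ in $(0,\min\{s_0,s_-\})\times(0,T)$.}
  In this rectangle, the equality corresponding to \eqref{eq:z} reads
  \[ z_t=(cz_s)_s+\frac{w-g-\omega'c}\omega z_s+Uz,\qquad c\defs\int_0^1(U+y(u-U))^{m-1}\dd y\ge\frac{U^{m-1}}m . \]
  Thus the strong maximum principle applies.
  If $z$ had a zero in the rectangle, at time $\bar t$ say, it would vanish there for all $t<\bar t$.
  For $s_0<s_-$, this contradicts $z(s_0,t)\ne0$.

  Otherwise, $r_\star=r_->0$.
  For $t<\bar t$, we would then have $u=U$ for $r>r_-$ and $v_r=P_r$ in $[r_-,r_1]$, so that $\frac1m\nabla U^m=U\nabla v$ in $\Omega$.
  Hence $\hat u\defs u-U=u\mathbf 1_{B_{r_-}(0)}$, for which $\hat u^m=u^m-U^m$, would satisfy \eqref{eq:veryweak}.
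  Its initial support contains $\partial B_{r_-}(0)$, on which $v_r=P_r\ge a>0$ by Lemma~\ref{lm:ode}.
  By Lemma~\ref{lm:persist}, the support of $\hat u$ would leave $\overline{B_{r_-}(0)}$ immediately, which is absurd.

  \emph{Step 2: We have $\pm(\zeta(t_1)-r_1)>0$ for all $t_1\in(0,T)$.}
  For small $\delta,\eps>0$, let $t_0\defs t_1-\frac{2\delta}a>0$ and
  \[ \theta\defs\pm\eps\big(s+\delta+a(t-t_1)\big),\qquad\tw\defs W(s+\theta)\qquad\text{in }[-\delta,2\delta]\times[t_0,t_1]. \]
  The bracket in Lemma~\ref{lm:displ} equals $\mp\eps(m-1)a+O(\eps(\delta+\eps))$.
  We may therefore fix $\delta<\frac12\min\{s_0,s_-\}$ such that $\pm\Pc\tw\le0$ for all small $\eps$.

  Next, we check that $\pm(w-\tw)\ge0$ on the parabolic boundary.
  On $\{-\delta\}\times[t_0,t_1]$ and on $[-\delta,\delta]\times\{t_0\}$, we have $\pm\theta\le0$, so that this follows from \eqref{eq:weakorder} and the monotonicity of $W$.
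  The rest of the parabolic boundary is contained in a compact set on which $\pm z>0$ by Step~1, so there it suffices to take $\eps$ small.

  Lemma~\ref{lm:cmpw} now gives $\pm\big(w(s,t_1)-W(s\pm\eps(s+\delta))\big)\ge0$ for $s\in[-\delta,2\delta]$.
  For the upper sign, we infer that $w(0,t_1)\ge W(\eps\delta)>0$, and for the lower sign that $w(\frac{\eps\delta}{1-\eps},t_1)=0$.
\end{proof}

Lastly, we combine Lemmas~\ref{lm:displ} and~\ref{lm:linear} with the function $N$ from Section~\ref{sec:cmp}.

\begin{proof}[Proof of Theorem~\ref{th:rate}]
  \emph{Step 1: The initial displacement.}
  Let $k\defs1+\gamma$, let $f(s)\defs(u_0-U)(r_1-s)$ for $s\in(0,\frac{r_1}2)$ and $f(s)\defs0$ for larger $s$, and set
  \[ \vartheta(s)\defs\frac{s^{1-\kappa}}{\Acrit}\int_0^sf\qquad\text{for }s>0 . \]
  Then $|\vartheta|+s|\vartheta'|\le Cs^k$.
  An integration by parts shows that \eqref{eq:laplace} is equivalent to
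  \begin{equation}\label{eq:goal}
    \zeta(t)=r_1+I_\kappa[\vartheta](\sigma t)+o(t^k).
  \end{equation}
  Fix $\eps\in(0,1)$.
  As $s\sea0$, we have $W'(s)\sim\omega(0)\Acrit s^{\kappa-1}$ and
  \[ w(s,0)-W(s)=\int_0^s\omega f=\omega(0)\Acrit s^{\kappa-1}\big(\vartheta(s)+O(s^{k+1})\big). \]
  Since $k>1$, the mean value theorem yields
  \begin{equation}\label{eq:init}
    W(s+\vartheta(s)-\eps s^k)\le w(s,0)\le W(s+\vartheta(s)+\eps s^k)\qquad\text{for all small }s>0 .
  \end{equation}
  Let $\psi(s)\defs\int\vartheta(sy)\chi(y)\dd y$, where $\chi$ is a mollifier supported so close to $1$ that $|\psi-\vartheta|\le\eps s^k$.
  Then $\psi$ satisfies the assumptions of Lemma~\ref{lm:linear}, which provides a function $\Theta$.

  \emph{Step 2: The barriers.}
  Let $N=N(s,t)$ be the one-dimensional version of \eqref{eq:N}.
  By \eqref{eq:Nprop}, we can fix $\Lambda\ge1$, independently of $\eps$ and $\lambda$, such that
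  \[ (N^k)_t-\sigma\big(2N|(N^k)_{ss}|+\kappa|(N^k)_s|\big)\ge N^{k-1}. \]
  By \eqref{eq:Th3} and \eqref{eq:Th4}, we can then fix $\eta\in(0,1)$ such that, with $\psi(0)\defs0$,
  \begin{equation}\label{eq:eta}
    |\Theta(s,\eta\lambda)-\psi(s_+)|\le\eps N(s,0)^k\qquad\text{for all }s\in\R\text{ and }\lambda>0 .
  \end{equation}
  We define
  \[ \theta^\pm\defs\Theta(s,\sigma t+\eta\lambda)\pm4\eps N^k\qquad\text{and}\qquad S^\pm\defs s+\theta^\pm . \]
  In this step, implicit constants may depend on $\eps$ and $\eta$, but not on $\lambda$.

  As $|s|+\sigma t+\eta\lambda$ is comparable to $N$, \eqref{eq:Th1} shows that $\partial_s^j\theta^\pm=O(N^{k-j})$ for $j\le2$.
  For small $N$, Lemma~\ref{lm:displ} is thus applicable, with $|S^\pm|\le2N$ and $\Rc=O(N^k+N^{2k-2})$.
  We claim that
  \[ \Theta_\tau-S^\pm\Theta_{ss}-\kappa\Theta_s=O(N^{2k-2})\qquad\text{in }\{S^\pm>0\}. \]
  For $s>0$, the left-hand side equals $-\theta^\pm\Theta_{ss}$, and the claim follows.
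  For $s<0<S^\pm$, we have $|s|\le|\theta^\pm|=O(N^k)$, so that $\sigma t+\eta\lambda$ is comparable to $N$, and the claim follows from \eqref{eq:Th2}.

  Altogether, $\pm$ times the bracket in Lemma~\ref{lm:displ} is at least $4\eps N^{k-1}-O(N^k+N^{2k-2})$.
  Because $k>1$, there is $\delta>0$ such that
  \[ \pm\Pc\big(W(S^\pm)\big)\ge0\quad\text{and}\quad|\theta^\pm|<\tfrac N2\qquad\text{wherever }N\le2\delta . \]
  We may also assume that \eqref{eq:init} holds in $(0,\delta]$ and that $W$ is strictly increasing in $[0,4\delta]$.

  \emph{Step 3: Comparison.}
  We work in $[-\delta,\delta]\times[0,T]$, with $T$ and $\lambda$ so small that $N\le2\delta$ there.
  At $t=0$, \eqref{eq:eta} gives $\pm(\theta^\pm-\vartheta)\ge2\eps s^k$ for $s>0$ and $\theta^-\le0$ for $s\le0$.
  Together with \eqref{eq:init}, this shows that
  \begin{equation}\label{eq:sandwich}
    W(S^-)\le w\le W(S^+)
  \end{equation}
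  holds initially.

  At $s=-\delta$, all three functions vanish if $T$ is small, by Lemma~\ref{lm:short} and since $S^\pm<0$.
  At $s=\delta$, \eqref{eq:Th3} ensures that $\pm(\theta^\pm-\vartheta)\ge2\eps\delta^k$ for all small $t$ and $\lambda$.
  By \eqref{eq:init} and the continuity of $w$, \eqref{eq:sandwich} therefore holds at $s=\delta$ up to a time $T$ independent of $\lambda$.
  Lemma~\ref{lm:cmpw} yields \eqref{eq:sandwich} in the whole rectangle, and for $t>0$ we may pass to the limit $\lambda\sea0$.

  Now let $C_1\defs5(3\Lambda)^k$ and $s^\pm\defs-\Theta(0,\sigma t)\mp C_1\eps t^k=O(t^k)$.
  For small $t$, we have $N(s^\pm,t)\le3\Lambda t$ and, by \eqref{eq:Th1}, $\Theta(s^\pm,\sigma t)=\Theta(0,\sigma t)+O(t^{2k-1})$.
  Hence $S^+(s^+,t)<0<S^-(s^-,t)$, and \eqref{eq:sandwich} implies that $w(s^+,t)=0<w(s^-,t)$. This means that
  \[ \big|\zeta(t)-r_1-I_\kappa[\psi](\sigma t)\big|\le C_1\eps t^k\qquad\text{for all small }t>0 . \]
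  Finally, $|I_\kappa[\psi-\vartheta](\sigma t)|\le\eps\frac{\Gamma(\kappa+k)}{\Gamma(\kappa)}(\sigma t)^k$.
  Since $C_1$ does not depend on $\eps$, this proves \eqref{eq:goal}.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0.2pt}

\bibitem{AL} \textsc{Alt, H.~W.} and \textsc{Luckhaus, S.}:
\emph{Quasilinear elliptic-parabolic differential equations}. Math. Z., 183:311--341, 1983.

\bibitem{AD} \textsc{\'Alvarez, L.} and \textsc{D\'iaz, J.~I.}:
\emph{Sufficient and necessary initial mass conditions for the existence of a waiting time in nonlinear-convection processes}. J. Math. Anal. Appl., 155(2):378--392, 1991.

\bibitem{ADK} \textsc{\'Alvarez, L.}, \textsc{D\'iaz, J.~I.}, and \textsc{Kersner, R.}:
\emph{On the initial growth of the interfaces in nonlinear diffusion-convection processes}. In \emph{Nonlinear Diffusion Equations and Their Equilibrium States I}, pages 1--20. Springer, New York, 1988.

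\bibitem{An} \textsc{Angenent, S.}:
\emph{Analyticity of the interface of the porous media equation after the waiting time}. Proc. Am. Math. Soc., 102:329--336, 1988.

\bibitem{AS} \textsc{Aronson, D.~G.} and \textsc{Serrin, J.}:
\emph{Local behavior of solutions of quasilinear parabolic equations}. Arch. Ration. Mech. Anal., 25:81--122, 1967.

\bibitem{Bl} \textsc{Black, T.}:
\emph{Avoidance of caldera-type dead cores in a chemotaxis system with degenerate diffusion and compactly supported initial population density}. Preprint, arXiv:2608.16703, 2026.

\bibitem{Fe} \textsc{Feller, W.}:
\emph{Two singular diffusion problems}. Ann. of Math., 54:173--182, 1951.

\bibitem{Fi} \textsc{Fischer, J.}:
\emph{Advection-driven support shrinking in a chemotaxis model with degenerate mobility}. SIAM J. Math. Anal., 45(3):1585--1615, 2013.

\bibitem{FH} \textsc{Fuest, M.} and \textsc{Heihoff, F.}:
\emph{Shrinking vs.\ expanding: the evolution of spatial support in degenerate Keller--Segel systems}. arXiv:2501.19119, 2025.

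\bibitem{JL} \textsc{J\"ager, W.} and \textsc{Luckhaus, S.}:
\emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}. Trans. Am. Math. Soc., 329(2):819--824, 1992.

\bibitem{KS} \textsc{Keller, E.~F.} and \textsc{Segel, L.~A.}:
\emph{Initiation of slime mold aggregation viewed as an instability}. J. Theor. Biol., 26(3):399--415, 1970.

\bibitem{KY} \textsc{Kim, I.} and \textsc{Yao, Y.}:
\emph{The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle}. SIAM J. Math. Anal., 44(2):568--602, 2012.

\bibitem{KZ} \textsc{Kim, I.} and \textsc{Zhang, Y.~P.}:
\emph{Porous medium equation with a drift: free boundary regularity}. Arch. Ration. Mech. Anal., 242:1177--1228, 2021.

\bibitem{Ot} \textsc{Otto, F.}:
\emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}. J. Differ. Equ., 131:20--38, 1996.

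\bibitem{SW} \textsc{Stevens, A.} and \textsc{Winkler, M.}:
\emph{Taxis-driven persistent localization in a degenerate Keller--Segel system}. Comm. Partial Differ. Equ., 47(12):2341--2362, 2022.

\bibitem{Vaz} \textsc{V\'azquez, J.~L.}:
\emph{The Porous Medium Equation}. Oxford University Press, 2006.

\bibitem{XJMY} \textsc{Xu, T.}, \textsc{Ji, S.}, \textsc{Mei, M.}, and \textsc{Yin, J.}:
\emph{On a chemotaxis model with degenerate diffusion: initial shrinking, eventual smoothness and expanding}. J. Differ. Equ., 268(2):414--446, 2020.

\bibitem{Zh} \textsc{Zhang, Y.~P.}:
\emph{Free boundary regularity of the porous medium equation with nonlocal drifts in dimension one}. arXiv:2005.06668, 2020.

\end{thebibliography}
\end{document}
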